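\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\A}{\mathbb{A}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Om}{\mathbf{\Omega}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\co}{\mathbb{C}}
\newcommand{\Cci}{\mathcal{C}^\infty_{\mathrm c}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\inner}{\mathbin{\lrcorner}}

\title{A Short Proof of Noncommutative Rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hawkins showed that a pseudo-Riemannian manifold can be deformed into spectral triples only if the contravariant Levi-Civita connection of its metric and Poisson structure is flat. I give a simpler proof under the same hypotheses. Earlier proofs build a connection out of the deformation and then identify it. Here the classical connection is subtracted from the commutator, and the difference vanishes because of its symmetries. This removes the need for a theory of deformed bimodules, for a connection on spinors, and for the Koszul formula.
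\end{abstract}

\maketitle

\section{Introduction}
Every Poisson structure is the first order term of a formal deformation of the algebra of functions \cite{kon}. It is much harder to carry a metric along with such a deformation, although this can be done when a torus acts by isometries \cite{c-l}.

Hawkins \cite{haw1} explained the difficulty by finding three obstructions. If integration deforms to a trace, then the Poisson field is divergence-free. If $1$-forms deform, then the cotangent bundle has a flat, torsion-free contravariant connection. The third obstruction is his main result \cite[Thm.~5 and Cor.~8]{haw1}. A metric and a Poisson field determine a contravariant analogue $\D$ of the Levi-Civita connection, and if the spectral triple of the manifold deforms, then the curvature of $\D$ satisfies
\[
K=0 .
\]

His proof starts from a general theorem, going back to Reshetikhin, Voronov, and Weinstein \cite{r-v-w}, which extracts a contravariant connection from any deformed bimodule. He applies it to both $1$-forms and spinors, shows that Clifford multiplication is parallel for the two resulting connections, and then recognizes the first of them as $\D$ by a Koszul formula. In \cite{haw2} he derives compatibility with the metric from a weaker notion of spectral triple, again after extracting a connection from the deformed differential forms. Beggs and Majid \cite{b-m1,b-m2} likewise start from the fact that the commutator defines a connection, which they call a preconnection.

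The point of this paper is that the extraction can be skipped. Let $a$ and $\omega$ be a deformed function and a deformed $1$-form, with classical limits $\bar a$ and $\bar\omega$, and let $\kappa$ be the deformation parameter. Consider the error
\[
E(a,\omega)=\ol{\tfrac{\ii}{\kappa}[a,\omega]}-\D_{d\bar a}\,\bar\omega .
\]
The function $\langle E(a,db),d\bar c\rangle$ is symmetric in $a,b$ and antisymmetric in $b,c$, and so it is zero. For this we need not know that $E$ is local, or tensorial, or even that it depends only on $\bar a$ and $\bar\omega$. Once $E=0$, the flatness of $\D$ is the Jacobi identity. Spinors enter only in the proof of antisymmetry, through the fact that two operators of order $\kappa$ commute up to order $\kappa^2$.

Several ingredients are borrowed. The definitions and the theorems are those of \cite{haw1}, and so is the idea that the Leibniz rule, the Clifford relation, and the Jacobi identity govern torsion, metric compatibility, and curvature. The connection $\D$ is due to Boucetta \cite{bou}. The symmetry argument is the classical ``braid lemma'' behind the uniqueness of the Levi-Civita connection. Christoffel symbols have also been derived from commutators, in a different setting, by Tanimura \cite{tan} and Kauffman \cite{kau}. What is offered here is the shorter route.

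Section~\ref{Deformations} contains the definitions and constructs $\D$. Sections~\ref{Integration}, \ref{Forms}, and~\ref{Metric} treat the three obstructions in turn. Beyond Section~\ref{Deformations}, the main result (Theorem~\ref{main}) uses only Lemma~\ref{error}. Theorems~\ref{trace} and~\ref{forms} are not used in its proof.

\subsection{Notation}
$\M$ is a smooth $n$-dimensional manifold, Hausdorff and second countable as usual. Functions and tensors are complex valued, and a subscript $\mathrm c$ means compact support. A metric $g$ may have any signature, and $\langle\sigma,\rho\rangle=g^{ij}\sigma_i\rho_j$ is its complex bilinear pairing of $1$-forms. Repeated indices are summed.

The letters $f,h$ stand for ordinary functions and $\sigma,\rho,\theta$ for ordinary $1$-forms. Their deformed counterparts are $a,b,c$ and $\omega,\eta$. A bar denotes reduction modulo $\kappa$, and $[a,x]=ax-xa$.

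\section{Deformations}
\label{Deformations}
Fix a commutative $\co$-algebra $\Bbbk$ and an element $\kappa\in\Bbbk$. All deformed objects are $\Bbbk$-modules, and their products and structure maps are linear over $\Bbbk$. Call a $\Bbbk$-module $\W$ \emph{free to second order} if $\W/\kappa^3\W$ is free over $\co[\kappa]/\kappa^3$. Expanding in a basis gives the cancellation rule
\begin{equation}
\label{cancel}
\kappa^jx\in\kappa^{j+1}\W\quad\Longrightarrow\quad \bar x=0
\qquad(j=1,2).
\end{equation}

\begin{definition}
A \emph{smooth deformation} of $\M$ is an associative $\Bbbk$-algebra $\A$, free to second order, with an algebra isomorphism $\A/\kappa\A\cong\Cci(\M)$. A \emph{bimodule deformation} of a vector bundle $V$ is an $\A$-bimodule $\V$, free to second order, with a bimodule isomorphism $\V/\kappa\V\cong\Gamma_{\mathrm c}(\M,V)$.
\end{definition}

Let $a\in\A$, and let $x$ belong to $\A$ or to a bimodule deformation. Since $[a,x]$ reduces to $0$, we can choose an element $\delta_ax$ with
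\[
\kappa\,\delta_ax=\ii[a,x].
\]
By \eqref{cancel}, its reduction $\ol{\delta_ax}$ does not depend on the choice. Cancelling $\kappa^2$ from the identity $[a,[b,x]]-[b,[a,x]]=[[a,b],x]$ gives
\begin{equation}
\label{Jacobi}
\ol{\delta_a\delta_bx}-\ol{\delta_b\delta_ax}=\ol{\delta_{\delta_ab}\,x}.
\end{equation}

\subsection{Poisson Structure}
The Poisson bracket of the deformation is
\[
\{\bar a,\bar b\}:=\ol{\delta_ab}.
\]
It is well defined because $[\kappa\A,\A]\subset\kappa^2\A$. Like the commutator, it is antisymmetric and a derivation in each argument, so $\{f,h\}=\pi(df,dh)$ for a bivector field $\pi$. Its Jacobi identity is \eqref{Jacobi} with $x\in\A$.

As usual, $\#\sigma$ is the vector field with $\#\sigma(f)=\pi(\sigma,df)$. The Koszul bracket is the antisymmetric bracket of $1$-forms with
\[
[df,dh]_\pi=d\{f,h\},\qquad
[\sigma,f\rho]_\pi=f[\sigma,\rho]_\pi+\#\sigma(f)\,\rho .
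\]

\subsection{Contravariant Connections}
A \emph{contravariant connection} on $T^*\M$ \cite{vai,fer} is a bilinear operation $(\sigma,\rho)\mapsto\D_\sigma\rho$ on $1$-forms such that
\[
\D_{f\sigma}\rho=f\,\D_\sigma\rho,\qquad
\D_\sigma(f\rho)=f\,\D_\sigma\rho+\#\sigma(f)\,\rho .
\]
It is called \emph{torsion-free}, \emph{metric}, or \emph{flat} if, respectively,
\begin{align*}
T(\sigma,\rho)&:=\D_\sigma\rho-\D_\rho\sigma-[\sigma,\rho]_\pi,\\
(\D_\theta g)(\sigma,\rho)&:=\#\theta\bigl(\langle\sigma,\rho\rangle\bigr)-\langle\D_\theta\sigma,\rho\rangle-\langle\sigma,\D_\theta\rho\rangle,\quad\text{or}\\
K(\sigma,\rho)&:=\D_\sigma\D_\rho-\D_\rho\D_\sigma-\D_{[\sigma,\rho]_\pi}
\end{align*}
vanishes. These expressions are linear over functions in $\sigma$, $\rho$, and $\theta$, so the three conditions are equivalent to
\begin{align}
\D_{df}dh-\D_{dh}df&=d\{f,h\}, \label{T}\\
\langle\D_{df}\sigma,\rho\rangle+\langle\sigma,\D_{df}\rho\rangle&=\{f,\langle\sigma,\rho\rangle\}, \label{G}\\
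\D_{df}\D_{dh}\sigma-\D_{dh}\D_{df}\sigma&=\D_{d\{f,h\}}\sigma. \label{K}
\end{align}
Connections are local, so it is enough to test these on compactly supported arguments.

\begin{lem}[Braid lemma]
\label{braid}
Let $S(a,b,c)$ be a function of three elements of a set, with values in a complex vector space. If $S$ is symmetric in $a,b$ and antisymmetric in $b,c$, then $S=0$.
\end{lem}
\begin{proof}
We have $S(a,b,c)=S(b,a,c)=-S(b,c,a)$. Applying this three times gives $S=-S$.
\end{proof}

\begin{cor}
\label{LC}
Given $g$ and $\pi$, exactly one contravariant connection is both torsion-free and metric.
\end{cor}
\begin{proof}
In a chart, a contravariant connection amounts to an arbitrary choice of $n^3$ smooth functions $\Gamma^{ijk}=\langle\D_{dx^i}dx^j,dx^k\rangle$. Since $T$ and $\D g$ are tensors, the two conditions read
\begin{align*}
\Gamma^{ijk}-\Gamma^{jik}&=\langle d\pi^{ij},dx^k\rangle &&(i<j),\\
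\Gamma^{ijk}+\Gamma^{ikj}&=\{x^i,g^{jk}\} &&(j\le k).
\end{align*}
These are $n^3$ linear equations with constant coefficients. By Lemma~\ref{braid} the homogeneous system has only the zero solution. Hence there is a unique solution, and it is smooth. By uniqueness, the resulting connections agree on overlaps of charts.
\end{proof}

This is the \emph{metric contravariant connection}.

\section{Integration}
\label{Integration}
The first obstruction is independent of the others. I include the standard argument \cite{wei,haw1} for completeness.

\begin{thm}
\label{trace}
Let $\epsilon$ be a volume form. Suppose that $\tau:\A\to\Bbbk$ is a $\Bbbk$-linear trace with $\tau(a)\equiv\int_\M\bar a\,\epsilon$ modulo $\kappa$. Then $d(\pi\inner\epsilon)=0$. Equivalently, $\nabla_j\pi^{ij}=0$ for any torsion-free connection $\nabla$ preserving $\epsilon$.
\end{thm}
\begin{proof}
We have $\kappa\,\tau(\delta_ab)=\ii\,\tau[a,b]=0$. Also $\kappa\notin\kappa^2\Bbbk$, by \eqref{cancel} applied to $\A$. Therefore $\int_\M\{f,h\}\,\epsilon=0$ for all $f,h\in\Cci(\M)$. Take $h$ supported in a chart where $\epsilon=m\,d^nx$, and integrate by parts:
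\[
0=\int m\,\pi^{ij}\,\partial_if\,\partial_jh\;d^nx
=-\int h\,\partial_if\,\partial_j(m\pi^{ij})\;d^nx .
\]
Thus $\partial_j(m\pi^{ij})=0$, which is the coordinate form of both assertions.
\end{proof}

\section{One-Forms}
\label{Forms}
\begin{definition}
A \emph{deformation of $1$-forms} is a bimodule deformation $\Om$ of $T^*\M$, together with a derivation $d:\A\to\Om$ such that $\ol{da}=d\bar a$.
\end{definition}

Given such a deformation, define the \emph{error} of a contravariant connection $\D$ by
\[
E(a,\omega):=\ol{\delta_a\omega}-\D_{d\bar a}\,\bar\omega .
\]
We regard this merely as a map from the set $\A\times\Om$ to $1$-forms on $\M$.

\begin{lem}
\label{error}
\textup{(a)} If $\D$ is torsion-free, then $E(a,db)=E(b,da)$.

\textup{(b)} If $E=0$, then $\D$ is flat.
\end{lem}
\begin{proof}
(a) Cancelling $\kappa$ from $[a,db]-[b,da]=d[a,b]$ gives
\[
\ol{\delta_a\,db}-\ol{\delta_b\,da}=d\{\bar a,\bar b\}.
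\]
Subtract \eqref{T}.

(b) If $E=0$, then
\[
\ol{\delta_a\delta_b\omega}=\D_{d\bar a}\,\ol{\delta_b\omega}=\D_{d\bar a}\D_{d\bar b}\,\bar\omega
\qquad\text{and}\qquad
\ol{\delta_{\delta_ab}\,\omega}=\D_{d\{\bar a,\bar b\}}\,\bar\omega .
\]
So \eqref{Jacobi} with $x=\omega$ is \eqref{K}.
\end{proof}

This lemma is all that Section~\ref{Metric} requires. It also gives the second obstruction, because the error can always be absorbed into the connection.

\begin{thm}
\label{forms}
For any deformation of $1$-forms there is a unique contravariant connection with zero error. It is flat and torsion-free.
\end{thm}
\begin{proof}
Let $\D'$ be the metric contravariant connection of an auxiliary Riemannian metric, and let $E$ be its error. Then $E$ is bilinear and $E(a,\kappa\omega)=0$. The identity $[a,b\omega]=[a,b]\omega+b[a,\omega]$ gives $E(a,b\omega)=\bar b\,E(a,\omega)$. Hence $E(a,\omega)=E_a(\bar\omega)$ for a bundle endomorphism $E_a$ of $T^*\M$.

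By Lemma~\ref{error}(a), $E_a(d\bar b)=E_b(d\bar a)$. The value of $E_a$ at a point is therefore a linear function of $d\bar a$ at that point, and $E(a,\omega)=B(d\bar a,\bar\omega)$ for a smooth symmetric tensor $B$. The connection $\D=\D'+B$ is torsion-free and has zero error, so it is flat by Lemma~\ref{error}(b). It is unique because the forms $d\bar a$ span each cotangent space.
\end{proof}

\section{Metric Structure}
\label{Metric}
Now let $\M$ be pseudo-Riemannian. Let $V$ be a bundle of nonzero Clifford modules, such as a spinor bundle or $\wedge^*T^*\M$. Thus $1$-forms act on $V$ by endomorphisms $\gamma(\sigma)$ with
\begin{equation}
\label{Clifford}
\gamma(\sigma)\gamma(\rho)+\gamma(\rho)\gamma(\sigma)=2\langle\sigma,\rho\rangle .
\end{equation}
The following definition, from \cite{haw1}, retains a small part of Connes' axioms \cite{con}. An element of $\A$ is regarded as an operator by left multiplication.

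\begin{definition}
\label{triple}
Let $\A$ be a smooth deformation of $\M$, let $\V$ be a bimodule deformation of $V$, and let $D:\V\to\V$ be $\Bbbk$-linear. Put $da:=-\ii[D,a]$, and let $\Om$ be the $\A$-bimodule of operators on $\V$ generated by all $da$. Then $(\A,\V,D)$ is a \emph{deformed spectral triple} if:
\begin{enumerate}
\item $D$ reduces to a Dirac-type operator, so that $da$ acts on $\V/\kappa\V$ as $\gamma(d\bar a)$;
\item each $da$ commutes with right multiplication by $\A$;
\item $(\Om,d)$ is a deformation of $1$-forms.
\end{enumerate}
\end{definition}

It follows that every $\omega\in\Om$ acts on $\V/\kappa\V$ as $\gamma(\bar\omega)$ and commutes with right multiplications. Indeed, both properties hold for the generators $da$, and both are preserved by sums and by products with elements of $\A$.

\begin{thm}
\label{main}
Let $(\A,\V,D)$ be a deformed spectral triple. Then the metric contravariant connection $\D$ is flat, and
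\begin{equation}
\label{formula}
\ol{\delta_a\omega}=\D_{d\bar a}\,\bar\omega
\qquad(a\in\A,\ \omega\in\Om).
\end{equation}
In particular, the triple determines a flat, torsion-free, metric contravariant connection on $T^*\M$.
\end{thm}
\begin{proof}
By Lemma~\ref{error}(b), it is enough to show that the error $E$ of $\D$ is zero.

Fix $a\in\A$ and $\omega,\eta\in\Om$, and choose $b\in\A$ with $\bar b=2\langle\bar\omega,\bar\eta\rangle$. Consider two operators on $\V$,
\[
X:=\omega\eta+\eta\omega-b
\qquad\text{and}\qquad
P:v\mapsto av-va .
\]
Both are $\Bbbk$-linear and map $\V$ into $\kappa\V$; for $X$ this is \eqref{Clifford}. Since $X$ commutes with right multiplications, $[a,X]=[P,X]$. Therefore $[a,X]$ maps $\V$ into $\kappa^2\V$.

On the other hand, $\ii[a,X]=\kappa Y$, where
\[
Y=(\delta_a\omega)\,\eta+\eta\,(\delta_a\omega)
+\omega\,(\delta_a\eta)+(\delta_a\eta)\,\omega-\delta_ab .
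\]
So $Y$ acts as zero on $\V/\kappa\V$, by \eqref{cancel}. In view of \eqref{Clifford}, this says that
\begin{equation}
\label{pairing}
\langle\ol{\delta_a\omega},\bar\eta\rangle+\langle\bar\omega,\ol{\delta_a\eta}\rangle
=\{\bar a,\langle\bar\omega,\bar\eta\rangle\}.
\end{equation}
Subtracting \eqref{G}, we obtain
\begin{equation}
\label{skew}
\langle E(a,\omega),\bar\eta\rangle=-\langle E(a,\eta),\bar\omega\rangle .
\end{equation}

Now let $a,b,c\in\A$ be arbitrary. The function $\langle E(a,db),d\bar c\rangle$ is symmetric in $a,b$ by Lemma~\ref{error}(a), and antisymmetric in $b,c$ by \eqref{skew}. By Lemma~\ref{braid} it vanishes. The forms $d\bar c$ span each cotangent space and the metric is nondegenerate, so $E(a,db)=0$. Finally, \eqref{skew} with $\eta=db$ gives $\langle E(a,\omega),d\bar b\rangle=0$ for all $b$. Hence $E=0$.
\end{proof}

Hawkins also considers deforming the metric without a Dirac operator, as a bimodule homomorphism $G:\Om\otimes_\A\Om\to\A$ that reduces to $\langle\,\cdot\,,\,\cdot\,\rangle$. The conclusion of Theorem~\ref{main} holds in that case too. His identity
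\[
[a,G(\omega,\eta)]=G([a,\omega],\eta)+G(\omega,[a,\eta])
\]
gives \eqref{pairing} on cancelling $\kappa$, and the rest of the proof is unchanged.

\section{Conclusions}
The rigidity theorem rests on three commutator identities and the braid lemma. Three parts of the original argument have dropped out of its proof.

The first is the theorem that a deformed bimodule carries a contravariant connection \cite[Thm.~2]{haw1}. That theorem requires showing that the bracket of a function with a section is independent of lifts, obeys two Leibniz rules, and depends pointwise on $df$. The proof of Theorem~\ref{main} neither checks nor uses any of these facts. For $1$-forms they all follow afterwards from \eqref{formula}.

The second is the connection on spinors, along with the parallelism of Clifford multiplication. These are replaced by the equation $[a,X]=[P,X]$, which is the only place where condition (2) of Definition~\ref{triple} is used.

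The third is the Koszul formula, and the verification that it defines a connection. The existence of $\D$ is needed merely to state the obstruction, and it follows by counting equations from the same lemma that makes the error vanish.

\end{document}
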